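\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Supp}{\mathrm{Supp}}

\title{The support problem for linear recurrences and polarized tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

Write $\Supp(a)$ for the set of prime factors of an integer $a$. Erd\H{o}s asked whether a positive integer $x$ can be recovered from the sets $\Supp(x^{n}-1)$. Since $x^{n}-1$ is a linear recurrence, his question leads to a more general one:
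\begin{quote}
Let $u$ and $v$ be linear recurrences, with $u$ irreducible, such that
$$\Supp(u_{n})\subset \Supp(v_{n})\qquad (n\geq 1).$$
Must $v$ be the product of $u$ and another linear recurrence?
\end{quote}
Erd\H{o}s's question was answered by Corrales-Rodrig\'a\~nez and Schoof \cite{CS}; see also Schinzel \cite{Sch}. Larsen \cite{La} solved its analogue for abelian varieties.\\
Barsky, B\'ezivin and Schinzel \cite{BBS} studied the support condition for linear recurrences of special shape.\\
If $u_{n}$ divides $v_{n}$ for all $n$, multiplicities included, the conclusion is the Hadamard quotient theorem of Pourchet and van der Poorten \cite{vdP}.\\
Corvaja and Noguchi \cite{CN} put the problem in geometric form, with a divisor on a semi-abelian variety in place of the identity element. They solved it for holomorphic curves. Their arithmetic theorem for tori assumes divisibility of ideals, and the version with supports was left open.\\

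We give a positive answer, with no restriction on $v$, whenever $u$ is simple and irreducible and some Galois automorphism has $1$ or $-1$ as a simple eigenvalue on the lattice generated by the quotients of the roots of $u$ (Definition \ref{def:adm} and Theorem \ref{thm:rec}). This settles the problem for generic recurrences of every order $d\geq 3$, that is, for the non-degenerate ones with Galois group $S_{d}$. The Tribonacci, Perrin and Padovan sequences are examples. Under the same kind of Galois condition we prove the support version of the Corvaja--Noguchi theorem for tori (Theorem \ref{thm:tori}). We also show that the zeta function of a generic curve over a finite field is determined by the prime factors of its point counts (Corollary \ref{cor:curves}). All of this follows from Theorem \ref{thm:main}.

We do not settle the problem in full. Our method needs the Galois condition, and it says nothing about $u_{n}=1+2^{n}+3^{n}$, for instance.

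The proof relies on the Riemann hypothesis for Dedekind zeta functions, proved very recently by OpenAI; a second proof is given by Liu \cite{Liu}. It enters only through Lemma \ref{lem:index}. A reader who prefers not to rely on those works should read our theorems as conditional on it.

The closest earlier argument is that of J\"arviniemi \cite{J}, who deduced from this hypothesis that a positive proportion of primes divide some term of a generic recurrence. From him we take the idea of using non-split primes, together with progressions of indices along which only one parameter varies. The new task is to make $u_{n}$ vanish while an arbitrary $v_{n}$ does not, and to do so when the roots of $u$ may satisfy multiplicative relations. For this we use Zannier's irreducibility theorem \cite{Z}. We also adapt to non-split primes the method of Pink \cite{P} and Bara\'nczuk \cite{B} for prescribing the $\ell$-parts of the orders of independent elements.

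\section{Admissible recurrences.}

\textit{Notation.}\\

\begin{tabular}{ll}
$F$ & a number field inside $\Qb$\\
$G_{F}$ & $=\Gal(\Qb/F)$, with Haar measure of total mass $1$\\
$\p$, $\PP$ & a prime of $F$ and a prime of $\Qb$ above it\\
$p$ & the rational prime below $\p$\\
$\zeta_{m}$, $\mu_{m}$ & a primitive $m$-th root of unity and the group it generates\\
$M$ & a lattice, i.e.\ a finitely generated torsion-free abelian group,\\
 & written multiplicatively\\
$\Qb[M]$ & its group algebra, with basis $[\alpha]$, $\alpha\in M$\\
$f^{(m)}$ & $=\sum c_{\alpha}[\alpha^{m}]$, where $f=\sum c_{\alpha}[\alpha]$\\
$R(f)$ & the group generated by the $\alpha/\alpha'$ with $c_{\alpha}c_{\alpha'}\neq0$
\end{tabular}\\

Densities of sets of primes are natural densities. When we reduce finitely many nonzero algebraic numbers, we tacitly omit the finitely many $p$ above which they are not all units.

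The ring $\Qb[M]$ is a Laurent polynomial ring. It has unique factorization, and its units are the elements $c[\alpha]$ with $c\neq 0$. If $M\subset\Qb^{*}$, an element $g=\sum b_{\alpha,j}x^{j}[\alpha]$ of $\Qb[M][x]$ defines the sequence
$$g(n)=\sum b_{\alpha,j}\,n^{j}\alpha^{n},$$
and $g$ is determined by its values at $n\geq1$. An automorphism $\sigma$ of $\Qb$ with $\sigma M=M$ acts on $g$ through both the $b_{\alpha,j}$ and the $\alpha$, so that $(\sigma g)(n)=\sigma(g(n))$.

For such $M$ and $\sigma$, and for $f\in\Qb[M]$, consider the following conditions:
\begin{description}
\item{(A1)} $f^{(m)}$ is irreducible in $\Qb[M]$ for every $m\geq1$;
\item{(A2)} $\sigma f$ is a unit multiple of $f$;
\item{(A3)} $1$ or $-1$ is a simple eigenvalue of $\sigma$ on $R(f)\otimes\Q$.
\end{description}
Condition (A1) is irreducibility in Ritt's sense: $f$ does not factor even when fractional exponents are allowed. Condition (A2) implies that $\sigma R(f)=R(f)$.

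A \emph{linear recurrence over $F$} is a sequence $v_{n}=\sum b_{j}(n)\beta_{j}^{n}$ with values in $F$. Here the $b_{j}\in\Qb[x]$ are nonzero, and the $\beta_{j}\in\Qb^{*}$ are distinct and are called its \emph{roots}. The group $G_{F}$ permutes the pairs $(b_{j},\beta_{j})$.

\begin{defn}\label{def:adm}
A linear recurrence $u_{n}=c_{1}\alpha_{1}^{n}+\dots+c_{d}\alpha_{d}^{n}$ over $F$, with constants $c_{i}\neq0$, is \textbf{admissible} if the group $R_{u}$ generated by the $\alpha_{i}/\alpha_{j}$ is torsion-free and
$$f_{u}=\sum c_{i}[\alpha_{i}/\alpha_{1}]\in\Qb[R_{u}]$$
satisfies (A1), and also (A3) for some $\sigma\in G_{F}$.
\end{defn}

Condition (A2) is automatic here, since $\sigma f_{u}=[\alpha_{1}/\sigma\alpha_{1}]f_{u}$.

\begin{lem}\label{lem:irr}
Condition \textup{(A1)} is preserved by multiplication by units, by the automorphisms $[\alpha]\mapsto\chi(\alpha)[\alpha]$ with $\chi\in\Hom(M,\Qb^{*})$, and by injective homomorphisms $M\to M'$ of lattices. If the image of $f$ under such a homomorphism satisfies \textup{(A1)}, then so does $f$.
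\end{lem}

\begin{proof}
The first assertion is clear, and the second follows because $\chi$ has an $m$-th root for each $m$. An injection of lattices takes non-units to non-units, which gives the last assertion.

Now let $M\subset M'$ and let $f\in\Qb[M]$ satisfy (A1). Let $M''$ be the saturation of $M$ in $M'$, and put $k=[M'':M]$. The injection $M''\to M$, $\alpha\mapsto\alpha^{k}$, takes $f^{(m)}$ to $f^{(mk)}$. So $f^{(m)}$ is irreducible in $\Qb[M'']$. It stays irreducible in $\Qb[M']$, which is a Laurent polynomial ring over $\Qb[M'']$.
\end{proof}

\section{Examples of admissible recurrences.}\label{sec:ex}

\textbf{Recurrences with independent quotients of roots.}\\
Let $d\geq3$ and suppose that $\alpha_{2}/\alpha_{1},\dots,\alpha_{d}/\alpha_{1}$ are multiplicatively independent. Then
$$f_{u}^{(m)}=c_{1}+c_{2}X_{2}^{m}+\dots+c_{d}X_{d}^{m}.$$
This defines a smooth projective hypersurface of positive dimension, so (A1) holds. The Galois module $R_{u}\otimes\Q$ is the hyperplane $\Q^{d}_{0}\subset\Q^{d}$ of vectors with sum zero. For a permutation acting on it, the multiplicity of $1$ is the number of cycles minus one, and the multiplicity of $-1$ is the number of cycles of even length. Hence $u$ is admissible as soon as
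\begin{itemize}
\item[($*$)] some element of $G_{F}$ permutes the roots with exactly two cycles (fixed points included), or with exactly one cycle of even length.
\end{itemize}
A transposition will do. For example, the sum of $2^{n}$ and the $n$-th Fibonacci number is admissible over $\Q$.\\

\textbf{Generic recurrences.}\\
Suppose that $d\geq 3$, that $G_{F}$ is doubly transitive on the roots, and that some $\alpha_{i}/\alpha_{j}$ is not a root of unity. The Galois module $\Q_{0}^{d}$ is irreducible and its map to $\Qb^{*}\otimes\Q$ is nonzero, hence injective. So we are in the previous case. Condition ($*$) holds for the group $S_{d}$. It also holds for $A_{d}$ with $d$ even, which contains a $(d-1)$-cycle.\\

\textbf{Point counts of curves.}\\
Let $C$ be a smooth projective geometrically connected curve of genus $s\geq2$ over $\F_{q}$, and let
$$u_{n}=\#C(\F_{q^{n}})=1+q^{n}-\sum_{i=1}^{s}\bigl(\alpha_{i}^{n}+(q/\alpha_{i})^{n}\bigr).$$
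We call $C$ \emph{generic} if its Frobenius polynomial has the largest possible Galois group, $\{\pm1\}^{s}\rtimes S_{s}$. In that case $u$ is admissible over $\Q$.

Indeed, the $\alpha_{i}^{2}/q$ are not all roots of unity, since the Galois group is not abelian. Their span in $\Qb^{*}\otimes\Q$ is therefore a copy of the irreducible representation by signed permutations, and it does not contain the invariant element $q$. So $q,\alpha_{1},\dots,\alpha_{s}$ is a basis of $R_{u}$. The automorphism that interchanges $\alpha_{1}$ and $q/\alpha_{1}$ and fixes the other roots has $-1$ as a simple eigenvalue. Finally,
$$f_{u}^{(m)}=A+X_{0}^{m}B,\qquad A=1-\sum_{i=1}^{s}X_{i}^{m},\qquad B=1-\sum_{i=1}^{s}X_{i}^{-m}.$$
Both $A$ and $B$ are irreducible. They are not associates, because their Newton polytopes are not translates of each other. Eisenstein's criterion gives (A1).

\section{Kummer theory at non-split primes.}\label{sec:kummer}

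In this section $E/F$ is a cyclic extension of degree $e$ with Galois group generated by $\sigma$. Let $L/F$ be a finite Galois extension and $\tau\in\Gal(L/F)$. We say that $\PP$ \emph{has Frobenius $\tau$ in $L$} if $\p$ has norm $p$, is unramified in $L$, and
$$\tau(a)\equiv a^{p}\pmod{\PP}$$
for all $\PP$-integral $a\in L$. The condition on the norm removes only a set of $\p$ of density zero.

We start with a standard fact.

\begin{lem}\label{lem:degree}
Let $L$ be a number field and $M\subset L^{*}$ a lattice of rank $r$. For all large primes $\ell$,
$$[L(\zeta_{\ell^{2}},M^{1/\ell}):L]=\ell(\ell-1)\ell^{r}.$$
\end{lem}

\begin{proof}
The elements of $L^{*}$ having a power in $M$ lie in a group of $S$-units. So they form a group in which $M$ has finite index. Let $\ell$ be odd, prime to this index, and unramified in $L$. Then $M/M^{\ell}$ injects into $L^{*}/L^{*\ell}$, and $L'=L(\zeta_{\ell^{2}})$ has group $(\Z/\ell^{2})^{*}$ over $L$. The kernel of $L^{*}/L^{*\ell}\to L'^{*}/L'^{*\ell}$ is $H^{1}((\Z/\ell^{2})^{*},\mu_{\ell})$. It vanishes because the central element $-1$ acts by inversion. The formula now follows from Kummer theory.
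\end{proof}

\begin{lem}\label{lem:sep}
Let $N\subset M\subset E^{*}$ be $\sigma$-stable lattices with $M/N$ torsion-free, and let $B\subset M\setminus N$ be finite. There are a finite Galois extension $L_{0}/F$ containing $E$ and an extension $\tau_{0}\in\Gal(L_{0}/F)$ of $\sigma$ with the following property. If $\PP$ has Frobenius $\tau_{0}$ in $L_{0}$ and $p$ is large, then no element of $B$ is congruent modulo $\PP$ to an element of $N$.
\end{lem}

\begin{proof}
We add the elements of $B$ one at a time, starting from the pair $(E,\sigma)$. Suppose that $(L,\tau)$ works for the elements treated so far, and let $\beta$ be the next one. Choose a prime $\ell\equiv1\pmod e$ so large that $\beta\notin NM^{\ell}$ and Lemma \ref{lem:degree} holds over both $E$ and $L$. The field
$$K=E(\zeta_{\ell^{2}},M^{1/\ell})$$
is Galois over $F$ and linearly disjoint from $L$ over $E$. We have
$$\Gal(E(\zeta_{\ell^{2}})/F)=\langle\sigma\rangle\times(\Z/\ell^{2})^{*},\qquad V:=\Gal(K/E(\zeta_{\ell^{2}}))=\Hom(M,\mu_{\ell}).$$
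Let $\omega$ generate $\Gal(K/E(\zeta_{\ell},M^{1/\ell}))$. This group has order $\ell$, is normal in $\Gal(K/F)$, and injects into the abelian quotient displayed above. So $\omega$ is central.

Since $\ell\equiv 1\pmod e$, the $\F_{\ell}$-space $\Hom(M/N,\mu_{\ell})$ is spanned by eigenvectors of $\sigma$. Hence there are $\lambda\in V$ and $c\in(\Z/\ell^{2})^{*}$ with
$$\lambda(N)=1,\qquad\lambda(\beta)\neq1,\qquad\lambda\circ\sigma=\lambda^{c},\qquad c^{e}=1.$$
Lift $(\sigma,c)$ to $\rho_{1}\in\Gal(K/F)$ and put $\rho=\rho_{1}^{\ell}$. Then $\rho$ also lifts $(\sigma,c)$, and $\rho^{e}=1$ because $\rho_{1}^{e}\in V$. Moreover $\rho$ commutes with $\lambda$, since
$$(\rho\lambda\rho^{-1})(\alpha)=\lambda(\sigma^{-1}\alpha)^{c}=\lambda(\alpha)\qquad(\alpha\in M).$$
So $\tau'=\rho\lambda\omega$ extends $\sigma$ and satisfies $\tau'^{e}=\lambda^{e}\omega^{e}$. We replace $(L,\tau)$ by $LK$ and the common extension of $\tau$ and $\tau'$.

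Suppose that $\PP$ has this Frobenius. As $\tau'^{e}$ fixes $\zeta_{\ell}$ but not $\zeta_{\ell^{2}}$, the prime $\ell$ divides $p^{e}-1$ exactly once. For $\alpha\in M$ we have
$$\alpha^{(p^{e}-1)/\ell}\equiv\frac{\tau'^{e}(\alpha^{1/\ell})}{\alpha^{1/\ell}}=\lambda(\alpha)^{e}\pmod{\PP}.$$
Thus the order of $\beta$ modulo $\PP$ is divisible by $\ell$, while every element of $N$ has order prime to $\ell$.
\end{proof}

The next lemma uses the following result.

\begin{thm}[OpenAI; see {\cite[Theorem 1.1]{Liu}}]\label{thm:erh}
For every number field $K$, all zeros of the Dedekind zeta function $\zeta_{K}(s)$ with $0<\mathrm{Re}\,s<1$ have real part $1/2$.
\end{thm}

Let $\varepsilon\in\{1,-1\}$, and let $\eta\in E^{*}$ be an element of infinite order with $\sigma\eta=\eta^{\varepsilon}$. If $\PP$ has Frobenius $\sigma$ in $E$, then $\eta$ reduces into the cyclic subgroup of $\bar{\F}_{p}^{*}$ of order $p-\varepsilon$. Let $i(\p)$ be the index of the subgroup that $\eta$ generates there. It does not depend on $\PP$, as $\p$ is inert in $E$.

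\begin{lem}\label{lem:index}
For every $\delta>0$ there is an integer $k\geq 1$ such that the primes $\p$ as above with $i(\p)\nmid k$ have upper density less than $\delta$.
\end{lem}

\begin{proof}
This is Hooley's argument \cite{H}; for $\varepsilon=-1$ compare Roskam \cite{R}. Implied constants depend only on $E$ and $\eta$.

For a prime $\ell$, let $K_{\ell}$ be generated over $F$ by all $\xi$ with $\xi^{\ell}=\eta$. The conjugates of $\eta$ over $F$ are among $\eta^{\pm1}$. So the $\xi$ generate a $G_{F}$-stable group, and $K_{\ell}/F$ is Galois. At most one element of $\Gal(K_{\ell}/F)$ sends every $\xi$ to $\xi^{\varepsilon}$, and such an element is central.

Suppose that $\ell\mid i(\p)$. Then $\p$ is unramified in $K_{\ell}$, and its Frobenius $\tau$ satisfies $\tau\xi\equiv\xi^{p}\equiv\xi^{\varepsilon}$. Both $\tau\xi$ and $\xi^{\varepsilon}$ are $\ell$-th roots of $\eta^{\varepsilon}$, so they are equal. Thus $\tau$ is the element just described.

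For large $\ell$ we have $[K_{\ell}:F]\geq\ell(\ell-1)$ by Lemma \ref{lem:degree}. The logarithm of the root discriminant of $K_{\ell}$ is $O(\log\ell)$ by \cite[\S1]{Se}. Theorem \ref{thm:erh} and the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Se} therefore give
\begin{equation}\label{eq:cheb}
\#\{\p:\ p\leq x,\ \ell\mid i(\p)\}\ll\frac{x}{\ell^{2}\log x}+\sqrt{x}\,\log(\ell x).
\end{equation}

Fix a large $z$. We count the $\p$ with $p\leq x$ for which $i(\p)$ has a prime factor $\ell>z$, in three ranges.
\begin{itemize}
\item For $\ell\leq\sqrt{x}/\log^{3}x$, summing (\ref{eq:cheb}) gives $O(x/(z\log x)+x/\log^{2}x)$.
\item For $\sqrt{x}/\log^{3}x<\ell\leq\sqrt{x}\log x$ we use only that $p\equiv\varepsilon\pmod\ell$. The Brun--Titchmarsh inequality and Mertens' theorem give $O(x\log\log x/\log^{2}x)$.
\item For $\ell>\sqrt{x}\log x$, the order $r$ of $\eta$ modulo $\PP$ is at most $2\sqrt{x}/\log x$. The nonzero number $\eta^{r}-1$ has logarithmic height $O(r)$, so it has $O(r)$ prime factors in $E$. Summing over $r$ gives $O(x/\log^{2}x)$.
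\end{itemize}
These $\p$ therefore have upper density $O(1/z)$. Choose $z$ so that this is less than $\delta/2$. Then choose $a$ so large that the $\p$ with $p\equiv\varepsilon\pmod{\ell^{a}}$ for some $\ell\leq z$ have upper density less than $\delta/2$. The integer $k=\prod_{\ell\leq z}\ell^{a}$ has the required property.
\end{proof}

\section{Main technical result.}

We need Hilbert's irreducibility theorem along a cyclic group. The following statement is Zannier's theorem for the cover of $\mathbb{G}_{m}^{r}$ given by $Q=0$; its hypothesis is his pull-back condition.

\begin{thm}[{\cite[Theorem 1]{Z}}]\label{thm:hit}
Let $L$ be a number field and let $a_{1},\dots,a_{r}\in L^{*}$ be multiplicatively independent. Let $Q(X_{1},\dots,X_{r},Y)$ be a Laurent polynomial over $L$ in which at least two powers of $Y$ occur. Suppose that $Q(X_{1}^{m},\dots,X_{r}^{m},Y)$ is irreducible over $\Qb$ for every $m\geq1$. Then, for all but finitely many $n$ in some infinite arithmetic progression, the nonzero roots of $Q(a_{1}^{n},\dots,a_{r}^{n},Y)$ form a single $G_{L}$-orbit.
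\end{thm}

\begin{thm}\label{thm:main}
Let $\sigma\in G_{F}$, let $M\subset\Qb^{*}$ be a $\sigma$-stable lattice, and let $f\in\Qb[M]$ satisfy \textup{(A1)--(A3)}. Let $g\in\Qb[M][x]$ be an element not divisible by $f$.\\
Then for every $\p$ in a set of primes of $F$ of positive lower density there are a prime $\PP$ above $\p$ and an integer $n\geq1$ such that
$$f(n)\equiv0\quad\text{and}\quad g(n)\not\equiv0\pmod{\PP}.$$
\end{thm}

\begin{proof}
Choose a finite Galois extension $E/F$ containing $M$ and the coefficients of $f$ and $g$. Each prime of prime norm in $E^{\sigma}$ lies over a prime of $F$ of the same norm, and boundedly many lie over any one. So we may replace $F$ by $E^{\sigma}$. We are then in the setting of Section \ref{sec:kummer}, with $e=[E:F]$.

Let $N$ be the saturation of $R(f)$ in $M$. After multiplying by a unit we may assume that
$$f=\sum_{\alpha\in N}c_{\alpha}[\alpha],\qquad\sigma f=c[\nu]f$$
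with $c\in E^{*}$ and $\nu\in N$. By Lemma \ref{lem:irr}, $f$ satisfies (A1) in $\Qb[N]$. Write
\begin{equation}\label{eq:g}
g=\sum_{\beta\in\mathcal{B}}\sum_{j}x^{j}[\beta]\,h_{\beta,j},\qquad h_{\beta,j}\in E[N],
\end{equation}
where the elements of the finite set $\mathcal{B}\subset M$ lie in distinct cosets of $N$. At least one $h=h_{\beta_{0},j_{0}}$ is not divisible by $f$. In Steps 1--4 we find a zero of $f$ modulo $\PP$ that is not a zero of $h$. In Step 5 we pass from $h$ to $g$.\\

\textbf{Step 1.} Let $\varepsilon$ be the simple eigenvalue given by (A3), and note that $\varepsilon^{e}=1$. Put
$$P(X)=\sum_{i=0}^{e-1}(\varepsilon X)^{i}.$$
On $N\otimes\Q$ the operator $P(\sigma)$ is $e$ times the projection onto the $\varepsilon$-eigenspace, which is a line. So $P(\sigma)N$ is infinite cyclic. Let $\eta$ generate it, and define a surjection $\psi:N\to\Z$ by $P(\sigma)\alpha=\eta^{\psi(\alpha)}$. From $\sigma P(\sigma)=\varepsilon P(\sigma)$ we get
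$$\sigma\eta=\eta^{\varepsilon},\qquad\psi(\sigma\alpha)=\varepsilon\psi(\alpha).$$
If $\PP$ has Frobenius $\sigma$ in $E$, then
\begin{equation}\label{eq:line}
\alpha^{P(p)}\equiv\eta^{\psi(\alpha)}\pmod{\PP}\qquad(\alpha\in N).
\end{equation}

\textbf{Step 2.} Apply Lemma \ref{lem:sep} to the quotients $\beta/\beta'$ of distinct elements of $\mathcal{B}$. We obtain $L_{0}$ and $\tau_{0}$. Let $C_{0}\subset G_{F}$ be the set of extensions of $\tau_{0}$, and let $\delta=1/[L_{0}:F]$ be its measure. By Lemma \ref{lem:index} we may fix $k$ so that the primes with $i(\p)\nmid k$ have upper density less than $\delta/2$.

Let $Q$ and $H$ be the images of $f$ and $h$ under
$$E[N]\to E[N][Y^{\pm1}],\qquad[\alpha]\mapsto[\alpha]Y^{k\psi(\alpha)}.$$
Substituting $\alpha^{n}$ for $[\alpha]$ gives $Q_{n},H_{n}\in E[Y^{\pm1}]$. For instance,
$$Q_{n}(Y)=\sum c_{\alpha}\alpha^{n}Y^{k\psi(\alpha)}.$$
Since $\psi$ is nonzero on $R(f)$, at least two powers of $Y$ occur in $Q$. Let $\Delta\geq 1$ be the difference between the largest and the smallest exponent.

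We claim that for every number field $L\supset E$ there is an integer $n$ such that
\begin{equation}\label{eq:good}
\text{the nonzero roots of $Q_{n}$ form one $G_{L}$-orbit, and none is a root of $H_{n}$.}
\end{equation}
For each $m\geq 1$ the map $\alpha\mapsto\alpha^{m}Y^{k\psi(\alpha)}$ is an injection of lattices $N\to N\times Y^{\Z}$. By Lemma \ref{lem:irr}, Theorem \ref{thm:hit} applies to $Q$ and a basis $a_{1},\dots,a_{r}$ of $N$. This gives the first half of (\ref{eq:good}) for almost all $n$ in a progression.

Next, $Q$ is irreducible, and it does not divide $H$, as one sees by setting $Y=1$. Eliminating $Y$, we find a nonzero $D\in\Qb[N]$ in the ideal $(Q,H)$. Because $N$ is torsion-free, $D(n)$ cannot vanish on all large terms of an arithmetic progression. Any large $n$ in our progression with $D(n)\neq0$ satisfies (\ref{eq:good}).\\

\textbf{Step 3.} Let $\tau\in C_{0}$ and $y\in\Qb^{*}$, and put $y'=\tau(y)^{\varepsilon}$. Then
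$$\tau(Q_{n}(y))=\sum\sigma(c_{\alpha})\,(\sigma\alpha)^{n}\,y'^{\,k\psi(\sigma\alpha)}=c\,\nu^{n}\,y'^{\,k\psi(\nu)}\,Q_{n}(y').$$
Hence $y\mapsto\tau(y)^{\varepsilon}$ permutes the nonzero roots of $Q_{n}$.

Define $n_{t}$, $y_{t}$ and $L_{t}$ for $t\geq1$ inductively. Choose $n_{t}$ satisfying (\ref{eq:good}) for $L=L_{t-1}$. Let $y_{t}$ be a nonzero root of $Q_{n_{t}}$, and let $L_{t}$ be the Galois closure of $L_{t-1}(y_{t})$ over $F$.

Consider a coset $\tau_{1}G_{L_{t-1}}$ contained in $C_{0}$. There is a root $y^{*}$ of $Q_{n_{t}}$ with $\tau_{1}(y^{*})^{\varepsilon}=y_{t}$. An element $\tau=\tau_{1}\rho$ of the coset satisfies
\begin{equation}\label{eq:fix}
\tau(y_{t})=y_{t}^{\varepsilon}
\end{equation}
exactly when $\rho(y_{t})=y^{*}$. The group $G_{L_{t-1}}$ is transitive on the nonzero roots, and there are at most $\Delta$ of them. So (\ref{eq:fix}) holds on a proportion at least $1/\Delta$ of the coset.

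The conditions (\ref{eq:fix}) with smaller index depend only on the coset. Therefore the set of $\tau\in C_{0}$ for which (\ref{eq:fix}) fails for all $t\leq T$ has measure at most $\delta(1-1/\Delta)^{T}$. Fix $T$ so that this is less than $\delta/4$.

By the Chebotarev theorem for $L_{T}/F$ and the choice of $k$, there is a set of primes $\p$ of lower density at least $\delta/4$ with these two properties:
\begin{itemize}
\item $i(\p)$ divides $k$;
\item some $\PP$ above $\p$ has a Frobenius $\tau$ in $L_{T}$ that extends $\tau_{0}$ and satisfies (\ref{eq:fix}) for some $t\leq T$.
\end{itemize}
We show that the theorem holds for all but finitely many of these $\p$.\\

\textbf{Step 4.} Fix such $\p$, $\PP$ and $t$. We may assume that $p>\deg_{x}g$ and that $y_{t}$ and $H_{n_{t}}(y_{t})$ are units at $\PP$. By (\ref{eq:fix}) we have $y_{t}^{p-\varepsilon}\equiv1$. Since $i(\p)\mid k$, there is an integer $a$ with $y_{t}^{k}\equiv\eta^{a}$. Put $n=n_{t}+aP(p)$. By (\ref{eq:line}),
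$$\alpha^{n}\equiv\alpha^{n_{t}}\,y_{t}^{\,k\psi(\alpha)}\pmod{\PP}\qquad(\alpha\in N).$$
Consequently
$$f(n)\equiv Q_{n_{t}}(y_{t})=0,\qquad h(n)\equiv H_{n_{t}}(y_{t})\not\equiv0\pmod{\PP}.$$

\textbf{Step 5.} Let $r$ be the order of the image of $N$ in $\bar{\F}_{p}^{*}$. That image is the group of all $r$-th roots of unity. By the choice of $\tau_{0}$, the elements $\beta^{r}$ with $\beta\in\mathcal{B}$ are therefore distinct modulo $\PP$. For every integer $b$ we have $f(n+br)\equiv0$, while (\ref{eq:g}) gives
$$g(n+br)\equiv\sum_{\beta\in\mathcal{B}}A_{\beta}(b)\,(\beta^{r})^{b},\qquad A_{\beta}(X)=\beta^{n}\sum_{j}h_{\beta,j}(n)\,(n+rX)^{j}.$$
As $p\nmid r$ and $h(n)\not\equiv0$, the reduction of $A_{\beta_{0}}$ is a nonzero polynomial of degree less than $p$. Choose $b_{0}\in\Z$ with $A_{\beta_{0}}(b_{0})\not\equiv0$. For $b=b_{0}+ps$ with $s\in\Z$ we get
$$g(n+br)\equiv\sum_{\beta\in\mathcal{B}}A_{\beta}(b_{0})\,\beta^{rb_{0}}\,(\beta^{rp})^{s}.$$
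The $\beta^{rp}$ are distinct modulo $\PP$. By Vandermonde's determinant the right side is nonzero for some $s$. Both $f$ and $g$ are periodic modulo $\PP$, so the index $n+br$ may be replaced by a positive one.
\end{proof}

\section{Support problem for linear recurrences and tori.}

For $a\in F$ we write $\p\mid a$ if $a=0$ or $a$ has positive valuation at $\p$.

\begin{thm}\label{thm:rec}
Let $u$ and $v$ be linear recurrences over $F$, with $u$ admissible. The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] For all $\p$ outside a finite set and all $n\geq1$, $\ \p\mid u_{n}$ implies $\p\mid v_{n}$.
\item[\textup{(ii)}] The same holds for all $\p$ outside a set of density zero.
\item[\textup{(iii)}] There is a linear recurrence $w$ over $F$ with $v_{n}=u_{n}w_{n}$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The terms of a linear recurrence are integral outside a fixed finite set of primes. So (iii) implies (i), and (i) clearly implies (ii).

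Assume (ii). Let $m$ be the number of roots of unity in the group generated by the roots of $u$ and $v$. The $m$-th powers in this group form a $G_{F}$-stable lattice $M$. Fix $r$ with $0\leq r<m$, and define $f\in\Qb[M]$ and $g\in\Qb[M][x]$ by
\begin{equation}\label{eq:prog}
f(n)=u_{r+mn},\qquad g(n)=v_{r+mn}.
\end{equation}
Both are $G_{F}$-invariant. Up to a unit, $f=\sum c_{i}\alpha_{i}^{r}[\alpha_{i}^{m}]$ is obtained from $f_{u}$ by the automorphism $[\alpha]\mapsto\alpha^{r}[\alpha]$ followed by the injection $R_{u}\to M$, $\alpha\mapsto\alpha^{m}$. So $f$ satisfies (A1) by Lemma \ref{lem:irr}. It satisfies (A3) for some $\sigma\in G_F$, since $R(f)=R_{u}^{m}$.

By (ii) and Theorem \ref{thm:main}, $f$ divides $g$. The quotient $g/f$ is $G_{F}$-invariant, so it defines a linear recurrence over $F$. Interlacing these quotients for $r=0,\dots,m-1$ gives $w$.
\end{proof}

In the geometric version, reduction modulo $\p$ is defined for all but finitely many $\p$ by choosing models.

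\begin{thm}\label{thm:tori}
For $i=1,2$ let $T_{i}$ be a torus over $F$, let $P_{i}\in T_{i}(F)$ generate a Zariski dense subgroup, and let $D_{i}\subset T_{i}$ be a geometrically irreducible hypersurface defined over $F$. Assume that:
\begin{enumerate}
\item[\textup{(a)}] the preimage of $D_{1}$ under $t\mapsto t^{m}$ is geometrically irreducible for every $m\geq 1$;
\item[\textup{(b)}] the stabilizer of $D_{1}$ is finite, and that of $D_{2}$ is trivial;
\item[\textup{(c)}] some $\sigma\in G_{F}$ has $1$ or $-1$ as a simple eigenvalue on the character group of $T_{1}$.
\end{enumerate}
Suppose that for all $\p$ outside a set of density zero and all $n\geq1$,
$$P_{1}^{n}\in D_{1}\pmod{\p}\quad\text{implies}\quad P_{2}^{n}\in D_{2}\pmod{\p}.$$
Then there is an isogeny $\phi:T_{1}\to T_{2}$ over $F$ with $\phi(P_{1})=P_{2}$ and $\phi(D_{1})=D_{2}$.
\end{thm}

\begin{proof}
Let $G\subset T_{1}\times T_{2}$ be the Zariski closure of the group generated by $P=(P_{1},P_{2})$, and let $\pi_{i}:G\to T_{i}$ be the projections. They are surjective on the identity component $G^{0}$. Put $m=[G:G^{0}]$. The powers of $P^{m}$ are dense in $G^{0}$. So evaluation at $P^{m}$ identifies the character group of $G^{0}$ with a $G_{F}$-stable lattice $M\subset\Qb^{*}$, and its coordinate ring over $\Qb$ with $\Qb[M]$.

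Let $f_{i}$ be an irreducible equation of $D_{i}$ over $\Qb$. For $0\leq r<m$ define functions on $G^{0}$ by
$$f(t)=f_{1}(\pi_{1}(P^{r}t)),\qquad g(t)=f_{2}(\pi_{2}(P^{r}t)).$$
Power maps are \'etale, so (a) says that $f_{1}$ satisfies (A1). By Lemma \ref{lem:irr} so does $f$. Condition (A2) holds because the divisor of $f$ is defined over $F$. By (b), $R(f_{1})$ has finite index in the character group of $T_{1}$, so (c) gives (A3). Theorem \ref{thm:main} now shows that $f$ divides $g$. As this holds for each $r$,
$$\pi_{1}^{-1}(D_{1})\subset\pi_{2}^{-1}(D_{2}).$$

The irreducible hypersurface $Z=\pi_{1}^{-1}(D_{1})\cap G^{0}$ is thus a component of $\pi_{2}^{-1}(D_{2})$. So it dominates $D_{2}$ and is stable under the identity component of $\ker\pi_{2}$. That component lies in $T_{1}\times1$ and stabilizes $\pi_{1}(Z)=D_{1}$. By (b) it is trivial.

The group $\ker\pi_{1}\subset1\times T_{2}$ stabilizes $\pi_{1}^{-1}(D_{1})$, whose image under $\pi_{2}$ is dense in $D_{2}$. By (b) this group is trivial too. Hence $\pi_{1}$ is an isomorphism, and $\phi=\pi_{2}\circ\pi_{1}^{-1}$ is the required isogeny.
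\end{proof}

\section{Corollaries of Theorem \ref{thm:rec}.}

We now apply Theorem \ref{thm:rec} to the examples of Section \ref{sec:ex}.

\begin{cor}\label{cor:generic}
Let $u$ be a nonzero linear recurrence of integers. Suppose that its characteristic polynomial has degree $d\geq3$ and Galois group $S_{d}$, or $A_{d}$ with $d$ even, and that some quotient of its roots is not a root of unity. Let $v$ be any linear recurrence of integers such that
$$\Supp(u_{n})\subset\Supp(v_{n})\qquad(n\geq1).$$
Then $v_{n}=u_{n}w_{n}$ for a linear recurrence $w$ over $\Q$.
\end{cor}

This covers every nonzero integer recurrence with characteristic polynomial $X^{3}-X^{2}-X-1$ or $X^{3}-X-1$.

\begin{cor}\label{cor:equal}
Let $u$ and $v$ be admissible recurrences over $F$. Suppose that, outside a set of primes of density zero, $u_{n}$ and $v_{n}$ have the same prime divisors for every $n\geq1$. Then there is an $m\geq1$ such that, on each residue class modulo $m$, the sequence $v$ is the product of $u$ and a geometric progression.
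\end{cor}

\begin{proof}
The elements $f$ and $g$ in (\ref{eq:prog}) divide each other, so $g=c[\beta]f$ for some $c\in\Qb^{*}$ and $\beta\in M$.
\end{proof}

\begin{cor}\label{cor:curves}
Let $C$ and $C'$ be smooth projective geometrically connected curves over $\F_{q}$, with $C$ generic of genus at least $2$. If
$$\Supp(\#C(\F_{q^{n}}))\subset\Supp(\#C'(\F_{q^{n}}))\qquad(n\geq1),$$
then $C$ and $C'$ have the same zeta function.
\end{cor}

\begin{proof}
Let $u$ and $v$ be the two sequences of point counts, and let $f,g\in\Qb[M]$ be as in (\ref{eq:prog}). The proof of Theorem \ref{thm:rec} gives $g=fw$ with $w\in\Qb[M]$.

Fix an absolute value on $\Qb$ extending a standard one on $\Q$. For nonzero $h\in\Qb[M]$, let $\|h\|$ be the largest $|\alpha|$ such that $[\alpha]$ occurs in $h$. This function is multiplicative, because $\Qb[M]$ is a domain. The Frobenius eigenvalues are algebraic integers of complex modulus $\sqrt{q}$. So $\|f\|=\|g\|=q^{m}$ for an archimedean absolute value, and $\|f\|=\|g\|=1$ for a non-archimedean one.

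Thus $\|w\|=1$ at every place. By Kronecker's theorem each $\alpha$ occurring in $w$ is a root of unity. Since $M$ is torsion-free, $w$ is a constant. As $v_{n}/u_{n}\to1$, this constant is $1$ on every residue class. Hence $u=v$.
\end{proof}

\end{document}
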